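\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open problem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\tw}{tw}
\newcommand{\PPPM}[1]{#1\textsc{-Pattern PPM}}
\newcommand{\CPPM}[1]{#1\textsc{-Pattern \#PPM}}
\newcommand{\ColSub}{\textsc{ColSub}}

\title{Grid-Width as the Limit of Tractability\\ in Permutation Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

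\begin{document}
\maketitle

\begin{abstract}
\textsc{Permutation Pattern Matching} (PPM) asks whether a text permutation of length $n$ contains
a given pattern. For patterns of grid-width $w$, it can be solved in time $n^{O(w)}$. Jel\'inek,
Opler and Pek\'arek asked whether this accounts for every class of patterns on which PPM is
polynomial. The known hardness proofs need the class to contain long paths of monotone cells. We
give lower bounds, under the exponential time hypothesis, that need no such structure.

We show that for \emph{every} permutation $\sigma$ of large grid-width $w$, matching the patterns
obtained by appending an increasing sequence to $\sigma$ takes time
$n^{w/\operatorname{polylog} w}$. Consequently, PPM is polynomial on a grid class with arbitrary
entries exactly when the class has bounded grid-width, provided that no entry of unbounded
grid-width is isolated. We prove the same dichotomy for all substitution-closed classes and, for the
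problem of counting occurrences, for all permutation classes. The hard cases need not be NP-hard.
The decision problem for a completely arbitrary class remains open.
\end{abstract}

\section{Introduction}

A permutation $\tau$ \emph{contains} a permutation $\pi$ if some subsequence of $\tau$ is ordered in
the same way as $\pi$. In \textsc{Permutation Pattern Matching} (PPM), we are given a \emph{pattern}
$\pi$ of length $k$ and a \emph{text} $\tau$ of length $n$, and we must decide whether $\tau$
contains $\pi$. Its counting version \#PPM asks for the number of such subsequences. PPM is
NP-complete~\cite{BBL}, but it can be solved in time $2^{O(k^2)}n$~\cite{GM,Fox}. Counting is
harder: under the exponential time hypothesis (ETH), it cannot be done in time
$f(k)n^{o(k/\log k)}$~\cite{BKM}; see~\cite{Opler} for approximate counting.

For long patterns, the main general tool is the algorithm of Ahal and Rabinovich~\cite{AR}. Its
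exponent is linear in the tree-width of a graph associated with $\pi$, or equivalently in the
\emph{grid-width} $\gw(\pi)$ of Jel\'inek, Opler and Valtr~\cite{JOV}. Whether anything else makes a
pattern easy is usually asked by fixing a hereditary class $\cC$ of permutations.

\medskip\noindent
\begin{tabularx}{\linewidth}{|rX|}
\hline
\multicolumn{2}{|l|}{\rule{0pt}{1.2em}\PPPM{$\cC$}}\\
\textit{Input:} & Permutations $\pi$ and $\tau$, with the promise that $\pi\in\cC$.\\
\textit{Question:} & Is $\pi$ contained in $\tau$?\\
\hline
\end{tabularx}

\medskip\noindent
The counting problem \CPPM{$\cC$} is defined in the same way.

Jel\'inek and Kyn\v{c}l~\cite{JK} classified \PPPM{$\cC$} for the classes defined by one forbidden
pattern. Jel\'inek, Opler and Pek\'arek~\cite{JOP20} did so for the grid classes whose entries all
have bounded grid-width. In both settings, the problem is polynomial for bounded grid-width and
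NP-complete otherwise, and~\cite{JOP20} asks whether this is so for every class. The same authors
later proved lower bounds for both deciding and counting~\cite{JOP21} on classes with a computable
version of the \emph{long path property}. This property says that the class contains monotone grid
classes whose cells form arbitrarily long paths.

All these reductions locate a long path in the class and then build a pattern of their own choice
along it. Long paths force grid-width $\Omega(\sqrt k)$~\cite{JOP21}, so the method does not apply
when we only know that the grid-width is unbounded. It may then grow very slowly, and we have no say
in what the patterns of large width look like.

\paragraph*{Our results.}
All our lower bounds assume ETH, and none assumes that the class is computable.

In Section~\ref{sec:grid}, we take an arbitrary permutation $\sigma$ of large grid-width $w$ and
consider the patterns formed by $\sigma$ followed by an increasing sequence. They can be matched in
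time $n^{O(w)}$, and we prove that the exponent cannot be reduced below
$w/\operatorname{polylog}w$. This removes the bound on the grid-width of the entries from the
dichotomy of~\cite{JOP20}, except for entries that are alone in their row and column.

In Section~\ref{sec:classes}, we show that bounded grid-width characterizes the polynomial cases of
\CPPM{$\cC$} for every class $\cC$, and those of \PPPM{$\cC$} for every substitution-closed
class~$\cC$.

These dichotomies separate polynomial from non-polynomial time. In Section~\ref{sec:example}, we
illustrate why NP-completeness cannot take the place of the latter.

We do not settle \PPPM{$\cC$} for every class. An arbitrary class is a grid class with a single,
isolated entry, and this is the case that we exclude.

\section{Preliminaries}

We view a permutation as a finite set of \emph{points} with two linear orders, \emph{horizontal}
and \emph{vertical}. An \emph{embedding} is an injective map that preserves both orders, and its
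image is an \emph{occurrence}. A \emph{class} is a set of permutations closed under deleting points.
We write $\cI$ for the class of increasing permutations and $[m]$ for $\{1,\dots,m\}$. Reversing one
of the orders, or exchanging the two, affects neither the complexity of our problems nor the width
parameters below. We call these operations \emph{symmetries}.

\paragraph*{Grid classes and inflations.}
A \emph{gridding} of a permutation cuts the horizontal order into intervals called \emph{columns},
and the vertical order into intervals called \emph{rows}. A column and a row meet in a \emph{cell}.
For a matrix $\cM$ of classes, $\Grid(\cM)$ consists of the permutations having a gridding in which
each cell is empty or belongs to the corresponding entry of $\cM$. An infinite entry is
\emph{isolated} if no other infinite entry shares its row or column.

To \emph{inflate} a point by a permutation $\alpha$ is to replace it by a copy of $\alpha$ that forms
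an interval in both orders. A class is \emph{substitution-closed} if it is closed under inflating
points of its members by its members.

\paragraph*{Grid-width.}
The \emph{complexity} of a set of points of $\pi$ is the least $c$ such that the set is a union of
at most $c$ intervals in each of the two orders. The \emph{grid-width} $\gw(\pi)$ is the least $w$
for which there is a rooted binary tree, with the points of $\pi$ as leaves, such that the leaves
below each node form a set of complexity at most $w$. The \emph{incidence graph} $G_\pi$ joins two
points if they are consecutive in one of the orders. We write $\tw$ for tree-width.

\begin{theorem}[\cite{AR,BKM,JOV}]\label{thm:algo}
We have $\gw(\pi)=\Theta(\tw(G_\pi))$. Both PPM and \#PPM can be solved in time $n^{O(\gw(\pi))}$.
\end{theorem}

\begin{theorem}[Jel\'inek, Opler and Pek\'arek~\cite{JOP20}]\label{thm:jop}
If all entries of $\cM$ have bounded grid-width, then $\Grid(\cM)$ has bounded grid-width or
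\PPPM{$\Grid(\cM)$} is NP-complete.
\end{theorem}

\paragraph*{Graphs.}
For a fixed graph $H$, the input of $\ColSub(H)$ is a \emph{host} graph whose $n$ vertices are
colored by $V(H)$. The task is to choose a vertex of each color so that the vertices chosen for $u$
and $v$ are adjacent whenever $uv\in E(H)$. A graph is \emph{subcubic} if its degrees are at most~3.

\begin{theorem}[Marx~\cite{Marx}; see~\cite{CDNW} for this form]\label{thm:marx}
Assuming ETH, there is an $\alpha>0$ such that for every fixed graph $H$ of tree-width $t\ge2$, the
problem $\ColSub(H)$ cannot be solved in time $O(n^{\alpha t/\log t})$.
\end{theorem}

\begin{theorem}[Chekuri and Chuzhoy~\cite{CC}]\label{thm:cc}
Every graph of large tree-width $w$ contains a subdivision of a subcubic graph that has $w^{O(1)}$
vertices and tree-width at least $w/\log^{O(1)}w$.
\end{theorem}

\begin{theorem}[Robertson and Seymour~\cite{RS}]\label{thm:rs}
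For every subcubic planar graph $F$, every graph of sufficiently large tree-width contains a
subdivision of $F$.
\end{theorem}

\section{Grid classes with arbitrary entries}\label{sec:grid}

An \emph{extension} of a permutation $\sigma$ is obtained by adding an increasing sequence to the
right of $\sigma$, interleaved with $\sigma$ in any way in the vertical order. The goal of this
section is the following theorem.

\begin{theorem}\label{thm:main}
Assuming ETH, there are constants $c$ and $w_0$ with the following property. For every permutation
$\sigma$ of grid-width $w\ge w_0$, no algorithm running in time $O(n^{w/\log^c w})$ solves PPM for
all patterns that are extensions of $\sigma$.
\end{theorem}

\begin{corollary}\label{cor:grid}
Assume ETH, and let $\cM$ be a matrix of classes in which no entry of unbounded grid-width is
isolated. Then exactly one of the following holds:
\begin{itemize}
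\item $\Grid(\cM)$ has bounded grid-width and \PPPM{$\Grid(\cM)$} is solvable in polynomial time;
\item $\Grid(\cM)$ has unbounded grid-width and \PPPM{$\Grid(\cM)$} is not solvable in polynomial
time.
\end{itemize}
\end{corollary}

\begin{proof}
If all entries have bounded grid-width, apply Theorems~\ref{thm:algo} and~\ref{thm:jop}. Otherwise,
an entry $\cD$ of unbounded grid-width shares a row or a column with another infinite entry. By the
Erd\H{o}s--Szekeres theorem, the latter contains all increasing or all decreasing permutations.
After applying symmetries, $\Grid(\cM)$ therefore contains every extension of every $\sigma\in\cD$.
Theorem~\ref{thm:main} now excludes each fixed exponent.
\end{proof}

By the next lemma and Theorem~\ref{thm:algo}, the exponent in Theorem~\ref{thm:main} is optimal up
to the polylogarithmic factor.

\begin{lemma}\label{lem:ext}
Every extension of a nonempty permutation $\sigma$ has grid-width at most $2\gw(\sigma)$.
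\end{lemma}

\begin{proof}
Assign each new point to the nearest point of $\sigma$ below it, or to the lowest point of $\sigma$
if there is none. In an optimal tree for $\sigma$, replace each leaf by a subtree that first splits
off the old point and then splits off the points assigned to it, from left to right. Sets arising
inside these subtrees have complexity at most~2. A set of complexity at most $w$ in $\sigma$,
together with the points assigned to it, forms at most $w$ vertical and at most $2w$ horizontal
intervals.
\end{proof}

An embedding is subject only to inequalities, whereas $\ColSub(H)$ calls for equalities between
copies of a variable. We first show that the added sequence can enforce nested equalities along the
vertical order. We then use these to verify sums that force the horizontal inequalities to be tight.

A \emph{hierarchy} on a linear order is an ordered rooted tree whose leaves are the elements, in
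their order. A \emph{system} on $\sigma$ consists of hierarchies $T_x$ and $T_y$ on the horizontal
and vertical orders, and of a finite set $A_p$ of \emph{states} for each point $p$. A state
$s\in A_p$ gives an integer value $s(\nu)$ to every inner node $\nu$ above $p$ in either hierarchy.
The \emph{$x$-key} of the pair $(p,s)$ is
\[
\bigl(s(\nu_1),\,i_1,\,s(\nu_2),\,i_2,\,\dots,\,s(\nu_d),\,i_d\bigr),
\]
where $\nu_1,\dots,\nu_d$ are the inner nodes on the path from the root of $T_x$ to $p$, and the
path continues from $\nu_j$ to its $i_j$-th child. We call the entries $i_j$ \emph{indices}. Keys are
compared lexicographically. The keys of two different points differ no later than at the index of
their lowest common ancestor. A selection of states $s_p\in A_p$ is \emph{valid} if
\begin{enumerate}
\item[(V1)] every inner node of $T_y$ receives the same value from all the points below it, and
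\item[(V2)] the $x$-keys of the pairs $(p,s_p)$ increase along the horizontal order of $\sigma$.
\end{enumerate}

The use of a long monotone sequence to hold an embedding in place, as in the next lemma, is familiar
from~\cite{JK,JOP20}.

\begin{lemma}\label{lem:system}
Given a system on $\sigma$ with $m$ states in total, we can construct in polynomial time an
extension $\pi$ of $\sigma$ and a text $\tau$ of length $4m+1$ such that $\tau$ contains $\pi$ if
and only if the system has a valid selection.
\end{lemma}

\begin{proof}
Let $k$ be the length of $\sigma$ and let $N=m+1$. To form $\pi$, append an increasing sequence of
$N+2k$ points to $\sigma$. Its first $N$ points lie below $\sigma$. The others are one point directly
below and one point directly above each point of $\sigma$.

Number the states. Define the \emph{$y$-key} of $(p,s)$ like the $x$-key, but using $T_y$ and
appending the number of $s$ as a last entry. The \emph{twisted key} is the $y$-key with all entries
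other than the indices negated.

For each pair $(p,s)$, the text has a \emph{candidate} and a lower and an upper \emph{marker}. It
also has $N$ \emph{base points}, which form an increasing sequence. In the vertical order, the base
points come first. They are followed by the triples (lower marker, candidate, upper marker), sorted
by $y$-key. In the horizontal order, the candidates come first, sorted by $x$-key with ties broken
arbitrarily. They are followed by the base points, and then by the couples (lower marker, upper
marker), sorted by twisted key.

Consider markers of two different pairs $(p,s)$ and $(q,s')$. They form an increasing sequence if
and only if the two $y$-keys first differ at an index. This happens if and only if $p\ne q$ and the
states $s,s'$ agree on all common ancestors of $p$ and $q$ in $T_y$. In that case, the two triples
are in the same vertical order as $p$ and $q$.

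It follows that for a valid selection, the base points and the triples of the selected pairs form
an occurrence of $\pi$.

Conversely, consider an embedding of $\pi$. An increasing sequence of $\tau$ contains at most $2k$
markers. If it contains a candidate, then it contains no base point, so its length is at most
$m+2k<N+2k$. Hence the appended sequence is mapped to all the base points, followed by both markers
of one pair $(p,s_p)$ for each $p$. These states satisfy (V1), and their triples follow the vertical
order of $\sigma$. The two vertical neighbors of $p$ in $\pi$ are thus mapped to the markers of
$(p,s_p)$, and $p$ must be mapped to the candidate between them. This gives (V2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:algo} and~\ref{thm:cc}, $G_\sigma$ contains a subdivision of a subcubic graph
$H$ with $h=w^{O(1)}$ vertices and tree-width at least $w/\log^{O(1)}w$. We may assume that $H$ has
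no isolated vertices. The points representing vertices of $H$ are the \emph{branch points}. For
$e\in E(H)$, let $P_e$ be the path representing $e$, with an arbitrary direction. An edge of the
subdivision is \emph{vertical} if its ends are consecutive in the vertical order, and
\emph{horizontal} otherwise.

Take an instance of $\ColSub(H)$ with $n$ vertices, and number the edges of the host by elements of
$[n^2]$. The task is to choose $z_e\in[n^2]$ for each $e\in E(H)$, subject to one constraint at each
vertex $v$ of $H$. The constraint says that the values on the edges at $v$ denote host edges with
the correct colors and with a common end of color $v$. We describe an equivalent system on $\sigma$.

\smallskip\noindent\emph{The hierarchies.}
Fix one of the two orders and a set $Q$ containing the branch points. Call two consecutive points a
\emph{special pair} if at least one of them is in $Q$. Split the order at its median special pair,
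and continue recursively in both halves until no special pair is left inside an interval. Each split
creates a binary \emph{upper node}. The final intervals are nodes called \emph{pieces}. Each point
of $Q$ forms a piece by itself. Cut each piece into the maximal intervals whose consecutive points
are joined by edges of the subdivision, using only horizontal edges for the horizontal order and
only vertical edges for the vertical order. These intervals are the children of the piece. We call
them \emph{lower nodes}, and their children are their points. The resulting hierarchy has depth
$O(\log|Q|)$.

Give a node the \emph{label} $e$ if it is the lowest common ancestor of the ends of an edge of $P_e$
that is horizontal or vertical, as appropriate. Each node has at most one label. Indeed, an upper
node is the lowest common ancestor of only one pair of consecutive points, and a piece has no label.
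A lower node with at least two points contains no branch point, so it is a subpath of a single
$P_e$.

Let $T_x$ be this hierarchy for the horizontal order, with $Q$ the set of branch points. Let $Q'$
consist of the branch points and of the first and last leaves of all upper nodes of $T_x$, so that
$|Q'|\le5h$. Let $T_y$ be the hierarchy for the vertical order and the set $Q'$. Suppose that the
upper nodes of $T_x$ have depths $0,\dots,d-1$, and note that $d=O(\log h)$.

\smallskip\noindent\emph{The states.}
A state of a point $p$ specifies
\begin{itemize}
\item a number $z_e(p)\in[n^2]$ for each label $e$ that occurs above $p$ in $T_x$ or $T_y$, and
\item two vectors $a_\mu,b_\mu\in\mathbb Z^{d+1}$, with entries of absolute value at most $15hn^2$,
for each upper node $\mu$ above $p$ in $T_y$.
\end{itemize}
In particular, $z_e(p)$ is specified whenever $p$ lies on $P_e$. To a node of $T_x$ labeled $e$, the
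state gives the value $z_e(p)$, with one exception: a lower node that $P_e$ traverses from right to
left receives $-z_e(p)$. Unlabeled nodes of $T_x$ receive $0$. To a node $\mu$ of $T_y$, the state
gives an injective code of the data belonging to $\mu$. These data are $z_e(p)$ if $\mu$ is labeled
$e$, and $(a_\mu,b_\mu)$ if $\mu$ is an upper node.

For any selection of states, define $\Delta=(\Delta_0,\dots,\Delta_d)$ by
\begin{align*}
\Delta_j&=\sum_{\nu}\bigl(z_{e(\nu)}(\text{last leaf of }\nu)-z_{e(\nu)}(\text{first leaf of }\nu)\bigr)
\qquad(j<d),\\
\Delta_d&=\sum_{e\in E(H)}\bigl(z_e(\text{end of }P_e)-z_e(\text{start of }P_e)\bigr).
\end{align*}
The first sum ranges over the labeled upper nodes $\nu$ of depth $j$ in $T_x$, and $e(\nu)$ is the
label of $\nu$. Collecting the terms by point, we write $\Delta=\sum_p\lambda_p$. The vector
$\lambda_p$ depends only on the state of $p$, its entries have absolute value at most $3n^2$, and it
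is zero unless $p\in Q'$.

Let $\mu_1,\dots,\mu_r$ be the upper nodes above $p$ in $T_y$, starting from the root. Let $c_i$ be
$a_{\mu_i}$ if $p$ is below the first child of $\mu_i$, and $b_{\mu_i}$ otherwise. We put a state
into $A_p$ if it satisfies two conditions:
\begin{enumerate}
\item[(A1)] if $p$ is a branch point, its numbers $z_e(p)$ satisfy the constraint of its vertex;
\item[(A2)] $a_{\mu_1}+b_{\mu_1}=0$, \ $c_i=a_{\mu_{i+1}}+b_{\mu_{i+1}}$ for $i<r$, \ and
$c_r=\lambda_p$.
\end{enumerate}
A state consists of $O(\log^2h)$ integers of size $O(hn^2)$, so $|A_p|\le(hn)^{O(\log^2h)}$.

\smallskip\noindent\emph{From a solution to a valid selection.}
Given a solution $(z_e)$, put $z_e(p)=z_e$ throughout. Then $\Delta=0$. Let $a_\mu$ and $b_\mu$ be
the sums of $\lambda_p$ over the points below the first and the second child of $\mu$. These states
satisfy (A1) and (A2). Every node of either hierarchy receives a single value, and so (V1) and (V2)
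hold.

\smallskip\noindent\emph{From a valid selection to a solution.}
By (V1), all points below an upper node $\mu$ of $T_y$ specify the same $a_\mu$ and $b_\mu$. A piece
of $T_y$ is either a single point of $Q'$, or has $\lambda_p=0$ for all its points. So (A2) shows,
by induction from the pieces upwards, that $a_\mu$ and $b_\mu$ are the sums of $\lambda_p$ below the
two children of $\mu$. At the root, this yields $\Delta=0$.

We claim that each upper node of $T_x$ receives a single value. Suppose that this holds at all
depths less than $j$, and let $\nu$ be an upper node of depth $j$. The keys of the points below
$\nu$ coincide before the entry of $\nu$. By (V2), the values given to $\nu$ are therefore
non-decreasing from left to right. Thus every term of $\Delta_j$ is non-negative. Since
$\Delta_j=0$, every term is zero, which proves the claim.

The same argument now shows that the values given to a lower node of $T_x$ are non-decreasing from
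left to right. By our choice of signs, $z_e(p)$ does not decrease as $p$ follows $P_e$ through such
a node. Along the other horizontal edges of $P_e$ it is constant by the claim, and along the
vertical edges it is constant by (V1). Hence every term of $\Delta_d$ is non-negative, and
$\Delta_d=0$ forces $z_e(p)$ to be constant along $P_e$. By (A1), these constants form a solution.

\smallskip\noindent\emph{The running time.}
As $\sigma$ is fixed, Lemma~\ref{lem:system} produces an equivalent instance of PPM, whose pattern
is an extension of $\sigma$, in time $n^{O(\log^2w)}$. An algorithm with exponent $\gamma\ge1$ for
such instances solves $\ColSub(H)$ in time $n^{O(\gamma\log^2w)}$, where the constant in the
exponent is absolute. Theorem~\ref{thm:marx} gives $\gamma\ge w/\log^{O(1)}w$.
\end{proof}

\section{Counting and substitution-closed classes}\label{sec:classes}

We now prove two dichotomies in which no increasing sequence is available next to the pattern.

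\begin{theorem}\label{thm:count}
Assuming ETH, the following are equivalent for every permutation class $\cC$:
\begin{enumerate}
\item[(a)] $\cC$ has bounded grid-width;
\item[(b)] \CPPM{$\cC$} is solvable in polynomial time;
\item[(c)] \CPPM{$\cC$} is solvable in time $f(k)n^{O(1)}$ for some function $f$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:subst}
Assuming ETH, for a substitution-closed class $\cC$, the problem \PPPM{$\cC$} is solvable in
polynomial time if and only if $\cC$ has bounded grid-width.
\end{theorem}

Both proofs use the same encoding, in which equalities come from cycles of inequalities. We refer to
the rows and columns of a gridding as \emph{lines}. The \emph{row--column graph} of a gridded
permutation has the lines as vertices and the points as edges, each point joining its row to its
column.

For $t\ge2$, let $F_t$ be the following simple cubic planar graph. Replace each vertex $(i,j)$ of
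the $t\times t$ grid by a cycle $C_{ij}$. Replace each edge of the grid by two disjoint edges, called
\emph{links}, between the corresponding cycles. Do this in a planar way, with every vertex lying on
exactly one link. We keep the words cycle and link for their subdivisions.

\begin{lemma}\label{lem:frame}
For every $t\ge2$, each permutation $\sigma$ of sufficiently large grid-width contains a gridded
permutation $\rho$ such that
\begin{itemize}
\item the row--column graph of $\rho$ is a subdivision of $F_t$,
\item every link consists of at least five points, and
\item in each line with three points, the middle point is the one that belongs to a link.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of two disjoint paths, listing the points of $\sigma$ in the horizontal and in
the vertical order, and of a matching that joins the two copies of each point. Contracting the
matching gives $G_\sigma$, so $\Gamma$ has large tree-width. Every vertex of degree three in
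$\Gamma$ is incident with two path edges and one matching edge.

We modify $F_t$ into a subcubic planar graph $F^*$. Replace each vertex by a gadget made of a center
$z$ and two hexagons $u_0\dots u_5$ and $v_0\dots v_5$. Join $z$ to $u_0,u_2,u_4$, join $u_i$ to
$v_i$ for odd $i$, and attach the three original edges to $v_0,v_2,v_4$. For any
$\delta,\delta'\in\{-1,1\}$, the three paths
\[
z,\ u_i,\ u_{i+\delta},\ v_{i+\delta},\ v_{i+\delta+\delta'}\qquad(i=0,2,4;\ \text{indices modulo }6)
\]
meet only at $z$. They allow us to lead any prescribed edge at $z$ to the link. Next, replace each
original edge by a chain of five disjoint 4-cycles, each entered and left at opposite vertices.

By Theorem~\ref{thm:rs}, $\Gamma$ contains a subdivision of $F^*$. In each gadget, choose the three
paths so that the matching edge at the center leads to the link. In each 4-cycle, choose a side so
that the resulting path uses the matching edge at the entry vertex. We obtain a subdivision of $F_t$
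in which each edge of $F_t$ is represented by a path with at least five matching edges.

Let $\rho$ consist of the points whose matching edges are used. The other used edges form disjoint
subpaths of the two paths of $\Gamma$, and these define the lines of $\rho$. Each subpath contains
at most one center, so contracting the subpaths leaves a subdivision of $F_t$. Both path edges at a
center are used, so the point at the center is the middle point of its line.
\end{proof}

Note that $\rho$ has at most one point in each cell. We call the first and the last point of a link
\emph{readers}. Every other point is first or last in both of its lines. The next lemma is modeled
on the grid tiling problem with inequalities of Marx and Sidiropoulos~\cite{MS}.

\begin{lemma}\label{lem:encode}
Fix $\rho$ as in Lemma~\ref{lem:frame}. Given an instance of $\ColSub(K_t)$ with $n$ vertices, we
can construct a gridded text $\tau$ with the same rows and columns as $\rho$ and with the following
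properties. The text is a union of sets $T_p$, one in the cell of each point $p$ of $\rho$, and
$|T_p|\le n^2$. The instance is solvable if and only if some embedding of $\rho$ maps every $p$ into
$T_p$. The construction takes time $O(n^3)$.
\end{lemma}

\begin{proof}
Let $Z_{ij}$ be the set of pairs $(u,v)$ of host vertices of colors $i$ and $j$ such that $u=v$ if
$i=j$, and $uv$ is an edge otherwise. A solution amounts to a choice of one pair from each $Z_{ij}$
in which the pairs at $(i,j)$ and $(i,j+1)$ have the same first entry, and the pairs at $(i,j)$ and
$(i+1,j)$ have the same second entry. We say that the links between the respective cycles
\emph{compare} that entry. Identify the vertices and the pairs with distinct integers.

Orient each cycle cyclically, and orient the two links between neighboring cycles in opposite
directions. Each line $L$ lies on a cycle or in the interior of a link, which enters $L$ at one
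extreme point and leaves it at the other. Put $\varepsilon_L=1$ if it enters at the first point, and
$\varepsilon_L=-1$ otherwise.

The elements of $T_p$ are called candidates. Each has a value in both lines of $p$.
\begin{itemize}
\item A point of $C_{ij}$ has a candidate for each $s\in Z_{ij}$, with value $s$ in both lines.
\item An inner point of a link has a candidate for each host vertex $u$, with value $u$ in both
lines.
\item A reader at $C_{ij}$ has a candidate for each $s\in Z_{ij}$. Its value in the line on $C_{ij}$
is $s$, and its value in the other line is the entry of $s$ that the link compares.
\end{itemize}
Within each line $L$, sort the candidates by $\varepsilon_L$ times their value. Break ties by the
order of the corresponding points in $\rho$, and then arbitrarily.

A choice of one candidate for each point is an embedding if and only if, in each line, the values do
not decrease in the direction of travel. Around a cycle, this forces all values to be equal. This
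includes the values of the readers, since they lie in the middle of their lines. Each cycle thus
selects one pair. The two links between neighboring cycles give opposite inequalities between the
compared entries, so these entries are equal. Conversely, a solution gives a choice with equal
values in every line.
\end{proof}

If some $T_p$ is empty, the instance has no solution, so we assume from now on that this is not the
case. By Theorem~\ref{thm:marx}, there is no constant $c$ such that $\ColSub(K_t)$ can be solved in
time $O(n^c)$ for every fixed~$t$. It remains to keep each point in its cell. For counting, we use
inclusion--exclusion, as in~\cite{BKM}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:algo}, (a) implies (b), which implies (c). Suppose that (c) holds and $\cC$ has
unbounded grid-width. For any fixed $t$, take $\rho\in\cC$ from Lemma~\ref{lem:frame} and $\tau$
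from Lemma~\ref{lem:encode}. Count the occurrences of $\rho$ in each of the $2^{|\rho|}$ texts
obtained by deleting some of the sets $T_p$. Inclusion--exclusion gives the number of occurrences
that meet every $T_p$.

Such an occurrence meets each $T_p$ exactly once, so it has as many points in each line as $\rho$
does. Its embedding therefore preserves every row and every column, and maps each $p$ into $T_p$.
We have thus solved $\ColSub(K_t)$ in polynomial time with an exponent independent of $t$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subst}]
Only the lower bound needs a proof. Let $\cC$ have unbounded grid-width. The permutations that avoid
both $2413$ and $3142$ are separable and have grid-width~1, so $\cC$ contains one of these two
patterns. Fix $t$, take $\rho\in\cC$ and $\tau$ as above, and put $E=|\tau|-|\rho|$. An
\emph{anchor} is a copy of that four-point pattern with each point inflated by an increasing
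sequence of length $E+1$.

For each point $p$ of $\rho$ other than a reader, insert an anchor diagonally next to $p$, on the
side facing away from the other points of its row and of its column. This inflates $p$ by a member
of $\cC$, so the resulting pattern $\pi$ belongs to $\cC$. All anchors lie between the lines. Insert
the same anchors between the same lines of $\tau$, in the same order, and call the result $\tau'$.
An embedding of $\rho$ that maps each $p$ into $T_p$ extends to an embedding of $\pi$ into $\tau'$.

Conversely, take any embedding of $\pi$ into $\tau'$. We have $|\tau'|-|\pi|=E$. If an anchor point
has position $i$ in one of the orders of $\pi$, then both its image and its own copy have positions
in $[i,i+E]$ in that order of $\tau'$. So they are at most $E$ positions apart in both orders. No
point of $2413$ or $3142$ is extreme in both orders. Hence, in one of the orders, the copy is more
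than $E$ positions away from every point outside its anchor. It follows that each anchor is mapped
onto its own copy.

Every point $p$ of $\rho$ is therefore mapped into a set $T_q$ such that no anchor separates $p$
from $q$ in either order. Call a line \emph{open} if a reader is one of its extreme points. The open
lines are the first and the last interior line of each link, and every other line has anchors on
both sides. Since links have at least five points, no two open lines share a point, and no line
shares points with two open lines. Thus one line of $p$ is not open, and $q$ lies in this line too.
If $q\ne p$, the other lines of $p$ and $q$ are distinct and not separated by an anchor. They are
then both open, which is impossible. So $q=p$.

For fixed $t$, both $\pi$ and $\tau'$ have length $O(n^2)$. A polynomial algorithm for \PPPM{$\cC$}
would thus solve $\ColSub(K_t)$ with an exponent independent of~$t$.
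\end{proof}

\section{The hard cases need not be NP-hard}\label{sec:example}

The following example shows that Corollary~\ref{cor:grid} applies to classes that no NP-hardness
proof can reach. It adapts the power graphs of Lozin, Razgon and Zamaraev~\cite{LRZ}, in the spirit
of the layered wheels of Sintiari and Trotignon~\cite{ST}.

For an integer $z\ge1$, let $\ell(z)$ be the largest power of two dividing $z$. Let $\cW$ be the
class of the permutations formed by finitely many of the points
\[
d_z=(z,z)\qquad\text{and}\qquad a_z=\bigl(z+\tfrac13,\ z+2\ell(z)-\tfrac13\bigr).
\]

\begin{proposition}\label{prop:example}
The class $\cW$ has unbounded grid-width, and its members of length $k$ have grid-width
$O(\log^2k)$.
\end{proposition}

\begin{proof}
Take all $d_z$ and $a_z$ with $z\le h2^h$, and contract the edges $d_za_z$ of the incidence graph.
In the resulting graph, $z$ is adjacent to $z+1$ and to $z+2\ell(z)$. The $h$ levels
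$\{z:\ell(z)=2^i\}$, for $0\le i<h$, are connected. So are the $h$ disjoint blocks of $2^h$
consecutive integers, and each level meets each block. The unions of a level and a block form a
bramble of order at least $h$, so the tree-width is at least $h-1$.

For the upper bound, we find in any set of $k>20$ of the points a subset $S$ of complexity
$O(\log k)$ with $k/10\le|S|\le3k/5$. This suffices, because splitting recursively gives a tree of
depth $O(\log k)$, and each split adds $O(\log k)$ to the complexity.

Let $m$ be least such that some interval $J=[j2^m,(j+1)2^m)$ contains the first coordinates of at
least $k/10$ points. Then $m\ge1$, and each interval of this form and length contains fewer than
$k/5$ of them. Choose $c$ and $c'$ uniformly at random from the intervals of length $2^m$ directly
to the left and to the right of $J$. Let $S$ consist of the points with first coordinate in
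$(c,c')$. It has the required size. Its complexity exceeds by at most one the number of points $a_z$
with exactly one coordinate in $(c,c')$.

Only $O(1)$ of these have $\ell(z)\ge2^m$, since their coordinates are within $1/3$ of multiples of
$2^m$. Each of the others has $c$ or $c'$ between its coordinates, and for each value of $\ell(z)$
there are at most two such points. This accounts for $O(\log k)$ points with
$2^m/k\le\ell(z)<2^m$. A point with $\ell(z)<2^m/k$ is counted with probability at most $4/k$, so
some choice of $c$ and $c'$ counts at most four of those.
\end{proof}

\begin{corollary}
Assuming ETH, \PPPM{$\Grid(\cW\ \,\cI)$} is neither solvable in polynomial time nor NP-hard.
\end{corollary}

\begin{proof}
It is not polynomial by Corollary~\ref{cor:grid}. By Proposition~\ref{prop:example},
Lemma~\ref{lem:ext} and Theorem~\ref{thm:algo}, it can be solved in time $n^{O(\log^2n)}$, which ETH
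rules out for NP-hard problems.
\end{proof}

\section{Concluding remarks and open problems}

Under ETH, bounded grid-width is the exact condition for counting in polynomial time. For the
decision problem, what is left of the question of~\cite{JOP20} is the following.

\begin{problem}
Assuming ETH, does \PPPM{$\cC$} require superpolynomial time for every class $\cC$ of unbounded
grid-width?
\end{problem}

Lemmas~\ref{lem:frame} and~\ref{lem:encode} hold in every such class. The missing step is to exclude
the embeddings that move a point out of its cell. We did this with an adjacent monotone sequence,
with inflations, or by subtraction, and an arbitrary class need not offer either of the first two
for the decision problem. Our results show that a counterexample would be fragile. It would become
hard on placing a monotone class beside it, on closing it under substitution, or on asking for the
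number of occurrences.

The polylogarithmic loss in Theorem~\ref{thm:main} has three sources: Theorem~\ref{thm:marx},
Theorem~\ref{thm:cc} and the depth of the hierarchies.

\begin{problem}
Can the exponent in Theorem~\ref{thm:main} be raised to $\Omega(w/\log w)$, matching
Theorem~\ref{thm:marx}?
\end{problem}

\begin{thebibliography}{99}\small
\bibitem{AR} S.~Ahal and Y.~Rabinovich. On complexity of the subpattern problem. \emph{SIAM J.
Discrete Math.} 22(2):629--649, 2008.
\bibitem{BKM} B.~A. Berendsohn, L.~Kozma and D.~Marx. Finding and counting permutations via CSPs.
\emph{Algorithmica} 83(8):2552--2577, 2021.
\bibitem{BBL} P.~Bose, J.~F. Buss and A.~Lubiw. Pattern matching for permutations. \emph{Inform.
Process. Lett.} 65(5):277--283, 1998.
\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Degree-3 treewidth sparsifiers. In \emph{SODA 2015}.
\bibitem{CDNW} R.~Curticapean, S.~D\"oring, D.~Neuen and J.~Wang. Can you link up with treewidth?
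arXiv:2410.02606.
\bibitem{Fox} J.~Fox. Stanley--Wilf limits are typically exponential. arXiv:1310.8378.
\bibitem{GM} S.~Guillemot and D.~Marx. Finding small patterns in permutations in linear time. In
\emph{SODA 2014}.
\bibitem{JK} V.~Jel\'inek and J.~Kyn\v{c}l. Hardness of permutation pattern matching. In \emph{SODA
2017}.
\bibitem{JOP20} V.~Jel\'inek, M.~Opler and J.~Pek\'arek. A complexity dichotomy for permutation
pattern matching on grid classes. In \emph{MFCS 2020}. arXiv:2008.04593.
\bibitem{JOP21} V.~Jel\'inek, M.~Opler and J.~Pek\'arek. Long paths make pattern-counting hard, and
deep trees make it harder. In \emph{IPEC 2021}. arXiv:2111.03479.
\bibitem{JOV} V.~Jel\'inek, M.~Opler and P.~Valtr. Generalized coloring of permutations. In
\emph{ESA 2018}.
\bibitem{LRZ} V.~Lozin, I.~Razgon and V.~Zamaraev. Well-quasi-ordering versus clique-width.
\emph{J. Combin. Theory Ser. B} 130:1--18, 2018.
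\bibitem{Marx} D.~Marx. Can you beat treewidth? \emph{Theory Comput.} 6:85--112, 2010.
\bibitem{MS} D.~Marx and A.~Sidiropoulos. The limited blessing of low dimensionality: when $1-1/d$
is the best possible exponent for $d$-dimensional geometric problems. In \emph{SoCG 2014}.
\bibitem{Opler} M.~Opler. Inapproximability of counting permutation patterns. In \emph{ICALP 2026}.
arXiv:2601.05166.
\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J.
Combin. Theory Ser. B} 41(1):92--114, 1986.
\bibitem{ST} N.~L.~D. Sintiari and N.~Trotignon. (Theta, triangle)-free and (even hole, $K_4$)-free
graphs. Part 1: Layered wheels. \emph{J. Graph Theory} 97(4):475--509, 2021.
\end{thebibliography}

\end{document}
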